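\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,array,geometry}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Num}{\operatorname{Num}}

\begin{document}
\title[Mori dream surfaces with $p_g=0$]{Godeaux and properly elliptic surfaces with finitely generated Cox ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a numerical Godeaux surface which is a Mori dream space. Together with the examples of Keum and Lee, this shows that minimal Mori dream surfaces of general type with $p_g=0$ exist for every possible value of $K^2$. We also give infinitely many deformation types of Mori dream surfaces with $p_g=0$ and Kodaira dimension one.
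\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Throughout, the ground field is ${\bf C}$, and our subject is the existence of Mori dream spaces among minimal surfaces with $p_g=q=0$. The notion is due to Hu and Keel \cite{HK}. A smooth projective surface $X$ with $q(X)=0$ is a {\it Mori dream surface} if its Cox ring is finitely generated. This happens exactly when the effective cone $\Eff(X)$ is rational polyhedral and every nef divisor is semiample. In particular such a surface contains only finitely many {\it negative curves}, that is, irreducible curves with negative self-intersection number.

We begin with the known results. An Enriques surface is a Mori dream surface if and only if its automorphism group is finite (Artebani, Hausen and Laface \cite{AHL}), and the Enriques surfaces with this property were classified by Nikulin \cite{N} and Kond\=o \cite{Ko1}. In positive Kodaira dimension the problem is of a different nature, since in general the Riemann--Roch theorem produces neither the negative curves nor the pencils which one needs. A minimal surface of general type with $p_g=0$ satisfies $1\leq K^2\leq 9$ and has Picard number $\rho=10-K^2$. Keum and Lee \cite{KL} found Mori dream surfaces among these for each $K^2$ with $2\leq K^2\leq 9$. This leaves the case of the largest Picard number, $K^2=1$, in which the surface is called a {\it numerical Godeaux surface}. Fallucca, Pignatelli and Polizzi \cite{FPP} recently proved that one such surface, the Craighero--Gattazzo surface, is not a Mori dream surface. Mori dream surfaces of Kodaira dimension one were exhibited by Laface, Li and Liu \cite{LLL}. Their elliptic fibrations have a section, and hence $p_g\geq 2$.

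Thus for $p_g=0$ two cases remain in which, to our knowledge, no example was known: numerical Godeaux surfaces and properly elliptic surfaces. We settle both. The main result is the following.

\begin{theorem}\label{main}
Let $Q\subset {\bf P}^3$ be the quintic surface
$$w^5=3z^5-10xyz^3+15x^2y^2z-4(x^5+y^5),$$
and let $\zeta\in\mu_5$ act on $Q$ by $(x:y:z:w)\mapsto(\zeta x:\zeta^{-1}y:z:\zeta^2w)$. The minimal resolution $X$ of $Q/\mu_5$ is a numerical Godeaux surface and a Mori dream surface. It contains exactly nine negative curves: one elliptic curve with self-intersection number $-1$ and eight rational curves with self-intersection number $-2$. They generate $\Eff(X)$.
\end{theorem}

Combining this with \cite{KL} we obtain:

\begin{corollary}
For every $d$ with $1\leq d\leq 9$ there is a minimal surface of general type with $p_g=0$ and $K^2=d$ which is a Mori dream surface.
\end{corollary}

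\begin{theorem}\label{main2}
For each pair $(n,k)$ in Table $\ref{elliptic}$ there is a Mori dream surface which is a minimal elliptic surface of Kodaira dimension one with $p_g=q=0$ and with exactly $k$ multiple fibers, all of multiplicity $n$. These surfaces belong to infinitely many deformation types.
\end{theorem}

\begin{table}[!htb]
\centering
\begin{tabular}{llll}
\hline
$n$ & $k$ & Reducible fibers & Number of negative curves\\
\hline\hline
$2$ & even, $\geq 4$ & $2{\rm I}_8,\ {\rm I}_2$ & $12$\\ \hline
$3$ & $\geq 2$ & $3{\rm I}_9$ & $10$\\ \hline
\end{tabular}
\medskip
\caption{Properly elliptic Mori dream surfaces with $p_g=0$}
\label{elliptic}
\end{table}

In both theorems we look for a configuration of negative curves whose dual graph alone determines the effective cone, as in the study of Enriques and Coble surfaces with finite automorphism group \cite{Ko1}, \cite{Ko2}.

The surface in Theorem \ref{main} is a special case of Godeaux's construction \cite{G}, and the branch curve of $Q\to{\bf P}^2$ is the classical plane quintic with five cusps, which goes back to del Pezzo. The cusps give a singular point of type $E_8$ on $Q/\mu_5$. Its exceptional curves and the curve $w=0$ have the same intersection matrix as the negative curves on a weak del Pezzo surface of degree one and of type $E_8$. The main point is the semiampleness of the nine classes of the dual basis. We represent each of them by two effective ${\bf Q}$-divisors without common components, using a quadric and a sextic which vanish to the right orders along the exceptional curves.

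The surfaces in Theorem \ref{main2} are obtained by twisting an extremal rational elliptic surface by a torsion section. For $n=k=2$ this is a construction of Kond\=o's Enriques surfaces of type I \cite{Ko1}. Properly elliptic surfaces of this kind are also considered in the study of numerically trivial automorphisms by Catanese, Liu and Sch\"utt \cite{CLS}. We observe that the dual graph does not depend on $k$, although the genera of the curves do, and we reduce the semiampleness to Harbourne's theorem on anticanonical rational surfaces.

Section \ref{sec2} collects the criteria which we use. In Section \ref{sec3} we study the Godeaux surface and some curves on it, and in Section \ref{sec4} we prove Theorem \ref{main}. The elliptic surfaces are constructed in Section \ref{sec5}, and Theorem \ref{main2} is proved in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}

In this section $X$ is a smooth projective surface with $q(X)=0$. We write $\equiv$ for numerical equivalence and $\Num(X)$ for the lattice of numerical classes. The cones $\Eff(X)$ and $\Nef(X)$ lie in $\Num(X)\otimes{\bf R}$. A ${\bf Q}$-divisor is semiample if a positive multiple of it is base point free. Since $q(X)=0$, numerically equivalent ${\bf Q}$-divisors are ${\bf Q}$-linearly equivalent. Hence semiampleness depends only on the numerical class.

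\begin{proposition}\label{MDS}{\rm (Hu and Keel \cite{HK}; see also \cite[\S 2]{AHL})}
The surface $X$ is a Mori dream surface if and only if $\Eff(X)$ is rational polyhedral and every nef divisor on $X$ is semiample.
\end{proposition}

The next two lemmas are standard.

\begin{lemma}\label{two}
Let $A\equiv B$ be effective ${\bf Q}$-divisors on $X$ without common components. Then $A$ is semiample, and in particular nef.
\end{lemma}
\begin{proof}
For a suitable $m>0$ the divisors $mA$ and $mB$ are integral and linearly equivalent. The base locus of $|mA|$ is therefore finite, and $A$ is semiample by Zariski's theorem \cite[Theorem 6.2]{Z}.
\end{proof}

\begin{lemma}\label{simplex}
Let $\rho$ be the Picard number of $X$. Let $C_1,\ldots,C_\rho$ be irreducible curves and $D_1,\ldots,D_\rho$ nef ${\bf Q}$-divisors with $D_i\cdot C_j=\delta_{ij}$. Then the $C_i$ generate $\Eff(X)$, the $D_i$ generate $\Nef(X)$, and every negative curve is one of the $C_i$.
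\end{lemma}
\begin{proof}
The two families are dual bases of $\Num(X)\otimes{\bf Q}$. An irreducible curve $C$ and a nef class $D$ satisfy
$$C\equiv\sum_i(C\cdot D_i)C_i,\qquad D\equiv\sum_i(D\cdot C_i)D_i,$$
with non-negative coefficients. If $C$ is different from all $C_i$, then the first formula gives $C^2\geq 0$.
\end{proof}

The remaining results are needed only for Theorem \ref{main2}.

\begin{proposition}\label{Fujita}{\rm (Fujita \cite{F})}
Let $\pi:V\to W$ be a surjective morphism of normal projective varieties. A ${\bf Q}$-Cartier divisor $D$ on $W$ is semiample if and only if $\pi^*D$ is semiample.
\end{proposition}

\begin{proposition}\label{Harbourne}{\rm (Harbourne \cite[Theorem III.1]{H})}
Let $S$ be a smooth projective rational surface with $|-K_S|\neq\emptyset$. A nef divisor $D$ on $S$ with $-K_S\cdot D\geq 2$ is base point free.
\end{proposition}

Let $\Delta$ be a finite set of $(-2)$-vectors in a lattice $M$ of signature $(1,9)$ such that the products of distinct elements are $0$, $1$ or $2$. Its graph $\Gamma$ has vertex set $\Delta$, and $\delta,\delta'$ are joined by $\delta\cdot\delta'$ edges. A parabolic subdiagram is an induced subgraph whose connected components are extended Dynkin diagrams. Its rank is the number of vertices minus the number of components.

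\begin{theorem}\label{Vinberg}{\rm (Vinberg \cite{V}; compare \cite[Theorem 2.3]{Ko2})}
Suppose that $\Delta$ spans $M\otimes{\bf R}$ and that $\Gamma$ is connected and contains a parabolic subdiagram. Suppose also that each connected parabolic subdiagram is a component of a parabolic subdiagram of rank $8$. Then the cone
$$\{v\in M\otimes{\bf R}\ :\ v\cdot\delta\geq 0\ \text{for all}\ \delta\in\Delta\}$$
defines a hyperbolic polytope of finite volume, that is, it lies in the closure of one component of $\{v\ :\ v^2>0\}$.
\end{theorem}

\section{A Godeaux surface and some curves on it}\label{sec3}

We put
$$g=3z^5-10xyz^3+15x^2y^2z,\qquad f=g-4(x^5+y^5),$$
so that $Q$ is given by $w^5=f$. We also use the $\mu_5$-invariant forms
$$\phi=z^2-xy,\qquad \eta=4(x^5-y^5),\qquad \psi=5\phi^3-2zw^5.$$

\begin{lemma}\label{sing}
The singular points of $Q$ are the five points of the $\mu_5$-orbit of $p=(1:1:1:0)$. In the affine chart $z=1$ the functions $\eta,\phi,w$ are local coordinates at $p$, and $Q$ is given near $p$ by
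\begin{equation}\label{local}
\eta^2=\phi^3(40-95\phi+64\phi^2)-w^5(16-40\phi+30\phi^2-w^5).
\end{equation}
In particular the singular points are rational double points of type $E_8$.
\end{lemma}
\begin{proof}
A singular point of $Q$ satisfies $w=0$ and is a singular point of the plane curve $f=0$. We have
$$f_z=15\phi^2,\qquad xf_x-yf_y=-20(x^5-y^5).$$
Thus $xy=z^2$ and $x^5=y^5$ at such a point. It follows that $z\neq 0$, and we take $z=1$. Then $0=f=8-8x^5$, so the point lies in the orbit of $p$.

At $p$ we have $d\phi=-dx-dy$ and $d\eta=20(dx-dy)$. Hence $\eta,\phi,w$ are local coordinates. Substituting $xy=1-\phi$ we find
$$g=8-20\phi+15\phi^2,\qquad g^2-64x^5y^5=\phi^3(40-95\phi+64\phi^2).$$
Therefore the right hand side of (\ref{local}) equals $(g-w^5)^2-64x^5y^5$, while the left hand side equals $(g-f)^2-64x^5y^5$. The left hand side minus the right hand side is
$$(w^5-f)(2g-f-w^5),$$
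and the second factor has the value $16$ at $p$. This proves (\ref{local}). After multiplying $\phi$ and $w$ by suitable analytic units, the equation becomes $\eta^2+\phi^3+w^5=0$.
\end{proof}

Let $V=Q/\mu_5$ and let $X\to V$ be the minimal resolution.

\begin{proposition}\label{Godeaux}
The surface $V$ has exactly one singular point, and it is of type $E_8$. The surface $X$ is a numerical Godeaux surface, and $\rho(X)=9$.
\end{proposition}
\begin{proof}
The weights $1,-1,0,2$ are distinct modulo $5$. Hence the fixed points in ${\bf P}^3$ of a non-trivial element of $\mu_5$ are the four coordinate points. None of them lies on $Q$. Thus $Q\to V$ is \'etale, and the first assertion follows from Lemma \ref{sing}.

We have $\omega_Q={\mathcal O}_Q(1)$, $\chi({\mathcal O}_Q)=5$ and $H^1(Q,{\mathcal O}_Q)=0$. So $K_V$ is ample, $K_V^2=1$, $\chi({\mathcal O}_V)=1$ and $H^1(V,{\mathcal O}_V)=0$. Since $V$ has only a rational double point, $X$ is a minimal surface of general type with $K_X^2=1$ and $p_g=q=0$. Noether's formula gives $\rho(X)=b_2(X)=9$.
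\end{proof}

Let $C_1,\ldots,C_8$ be the exceptional curves, numbered as in Figure \ref{graph}. The curve $C_0$ in the figure will be defined below.

\begin{figure}[htbp]
$$\xy
(0,0)*{\circ};(12,0)*{\bullet};(24,0)*{\bullet};(36,0)*{\bullet};
(48,0)*{\bullet};(60,0)*{\bullet};(72,0)*{\bullet};(84,0)*{\bullet};(60,-10)*{\bullet};
(1,0)*{};(84,0)*{}**\dir{-};
(60,0)*{};(60,-10)*{}**\dir{-};
(0,4)*{C_0};(12,4)*{C_1};(24,4)*{C_2};(36,4)*{C_3};(48,4)*{C_4};
(60,4)*{C_5};(72,4)*{C_6};(84,4)*{C_7};(65,-10)*{C_8};
\endxy$$
\caption{The dual graph of the negative curves on $X$}
\label{graph}
\end{figure}

For $1\leq i\leq 8$ let $Z_i$ be the exceptional cycle with $Z_i\cdot C_j=-\delta_{ij}$ for $1\leq j\leq 8$. In the minimal resolution of $\eta^2+\phi^3+w^5=0$, the proper transforms of $w=0$, $\phi=0$ and $\eta=0$ each meet the exceptional locus transversally at one point. These points lie on the end curves of the arms of length $4$, $2$ and $1$, respectively. Hence the exceptional parts of the divisors of $w$, $\phi$ and $\eta$ are $Z_1$, $Z_7$ and $Z_8$. Their coefficients are given in Table \ref{orders}.

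\begin{table}[!htb]
\centering
\begin{tabular}{llcccccccc}
\hline
Function & Cycle & $C_1$&$C_2$&$C_3$&$C_4$&$C_5$&$C_6$&$C_7$&$C_8$\\
\hline\hline
$w$ & $Z_1$ &2&3&4&5&6&4&2&3\\ \hline
$\phi$ & $Z_7$ &2&4&6&8&10&7&4&5\\ \hline
$\eta$ & $Z_8$ &3&6&9&12&15&10&5&8\\ \hline
\end{tabular}
\medskip
\caption{Orders of vanishing along the exceptional curves}
\label{orders}
\end{table}

Let $s$ be a $\mu_5$-semi-invariant form of degree $d$ which does not vanish identically on $Q$. Its divisor on $Q$ descends to an effective Cartier divisor on $V$. We denote by $(s)$ the pull-back of the latter to $X$. Then $(s)\equiv dK_X$.

\begin{lemma}\label{divisors}
We have
$$(z)=L,\qquad (w)=C_0+Z_1,\qquad (\phi)=G+Z_7,\qquad (\psi)=R+2Z_8,$$
where $L,C_0,G,R$ are effective divisors containing none of $C_1,\ldots,C_8$.
\end{lemma}
\begin{proof}
The form $z$ does not vanish at $p$, and $w$ and $\phi$ were treated above. For $\psi$ we rewrite (\ref{local}) as
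$$8\psi=\eta^2+\phi^4(95-64\phi)-\phi w^5(40-30\phi)-w^{10}.$$
Table \ref{orders} gives
\begin{align*}
4Z_7-2Z_8&=(2,4,6,8,10,8,6,4),\\
Z_7+5Z_1-2Z_8&=(6,7,8,9,10,7,4,4),\\
10Z_1-2Z_8&=(14,18,22,26,30,20,10,14).
\end{align*}
All entries are positive. So along every exceptional curve the last three terms vanish to higher order than $\eta^2$, and $\psi$ has the same order as $\eta^2$.
\end{proof}

Thus the sextic $\psi$ behaves along the exceptional curves like the form $\eta^2$ of degree ten. This is what makes $R$ disjoint from $C_0$ in the next lemma.

\begin{lemma}\label{curves}
{\rm (1)} The divisor $C_0$ is a smooth elliptic curve with $C_0^2=-1$, and the dual graph of $C_0,\ldots,C_8$ is the one in Figure $\ref{graph}$.

{\rm (2)} For $0\leq j\leq 8$ we have
$$L\cdot C_j=\delta_{0j},\qquad G\cdot C_j=\delta_{7j},\qquad R\cdot C_j=2\delta_{8j}.$$

{\rm (3)} The divisors $L$ and $G$ have no common components, and $C_0$ is not a component of $G$ or of $R$.
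\end{lemma}
\begin{proof}
(1) By Lemma \ref{sing} and its proof, the singular points of the plane quintic $f=0$ are five ordinary cusps. A cusp has only one branch, so this curve is reduced and irreducible, of geometric genus $1$. Since $\mu_5$ acts freely on it, $C_0$ is also reduced and irreducible of geometric genus $1$. From $C_0\equiv K_X-Z_1$ and $Z_1^2=-2$ we get
$$C_0^2=-1,\qquad K_X\cdot C_0=1,\qquad C_0\cdot C_j=\delta_{1j}\quad(1\leq j\leq 8).$$
In particular $C_0$ has arithmetic genus $1$ and is smooth.

(2) We have $L\equiv K_X$, $G\equiv 2K_X-Z_7$ and $R\equiv 6K_X-2Z_8$. This gives the assertion for $j\geq 1$. Moreover $C_0\cdot Z_7=2$ and $C_0\cdot Z_8=3$ by Table \ref{orders}, which gives the case $j=0$.

(3) It suffices to show that the sets $z=\phi=0$, $w=\phi=0$ and $w=\psi=0$ meet $Q$ in finitely many points. The first is the union of two lines through $(0:0:0:1)\notin Q$. The other two both coincide with a smooth conic, and this conic contains $(1:0:0:0)\notin Q$.
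\end{proof}

\section{The nef cone of the Godeaux surface}\label{sec4}

In this section we prove Theorem \ref{main}. We define effective ${\bf Q}$-divisors $A_i$ and $B_i$ for $0\leq i\leq 8$. For $0\leq i\leq 5$ put
\begin{align*}
A_i&=L+\sum_{0\leq j<i}(i-j)C_j,\\
B_i&=\frac{i+1}{2}G+\sum_{i<j\leq 5}(j-i)C_j+\frac{7-i}{2}C_6+2C_7+\frac{5-i}{2}C_8.
\end{align*}
The remaining three pairs are
\begin{align*}
A_6&=\tfrac12(L+7C_0+6C_1+5C_2+4C_3+3C_4+2C_5+C_8), & B_6&=2G+C_7,\\
A_7&=2(C_0+C_1+\cdots+C_5)+C_6+C_8, & B_7&=G,\\
A_8&=3(C_0+C_1+\cdots+C_5)+2C_6+C_7+C_8, & B_8&=\tfrac12R.
\end{align*}

\begin{lemma}\label{dual}
For $0\leq i,j\leq 8$ we have $A_i\cdot C_j=B_i\cdot C_j=\delta_{ij}$. For each $i$ the divisors $A_i$ and $B_i$ have no common components.
\end{lemma}
\begin{proof}
By Lemma \ref{curves}, (1), (2), a divisor $D=\alpha L+\beta G+\gamma R+\sum_j c_jC_j$ satisfies
\begin{align*}
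D\cdot C_0&=\alpha-c_0+c_1, & D\cdot C_j&=c_{j-1}-2c_j+c_{j+1}\quad(j=1,2,3,4,6),\\
D\cdot C_5&=c_4-2c_5+c_6+c_8, & D\cdot C_7&=\beta+c_6-2c_7,\\
D\cdot C_8&=2\gamma+c_5-2c_8.
\end{align*}
Substituting the coefficients of $A_i$ and $B_i$ gives the first assertion.

No $C_j$ appears with non-zero coefficient in the expressions of both $A_i$ and $B_i$. Apart from exceptional curves, $A_i$ involves only $L$ and $C_0$, and $B_i$ involves only $G$ when $i\leq 7$. For $i=8$ they involve only $C_0$ and $R$, respectively. The second assertion therefore follows from Lemma \ref{divisors} and Lemma \ref{curves}, (3).
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
By Proposition \ref{Godeaux}, $X$ is a numerical Godeaux surface with $\rho(X)=9$. Lemma \ref{dual} shows that $C_0,\ldots,C_8$ form a basis of $\Num(X)\otimes{\bf Q}$, and then that $A_i\equiv B_i$. By Lemma \ref{two} each $A_i$ is semiample.

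Now Lemma \ref{simplex} applies. The curves $C_0,\ldots,C_8$ generate $\Eff(X)$ and are the only negative curves, and every nef divisor is numerically a non-negative rational combination of the $A_i$. Hence every nef divisor is semiample, and $X$ is a Mori dream surface by Proposition \ref{MDS}.
\end{proof}

\begin{remark}
The numbers $A_i^2=A_i\cdot B_i$ for $i=0,\ldots,8$ are $1,2,3,4,5,6,2,0,1$. Thus $\Nef(X)$ defines a simplex in hyperbolic $8$-space with exactly one vertex at infinity, and $X$ has exactly one fibration onto a curve. It is the Stein factorization of the map given by the function $w^{10}/\phi^5$, whose divisor is $5A_7-5G$.
\end{remark}

\section{Twists of extremal rational elliptic surfaces}\label{sec5}

From now on $(n,k)$ is a pair as in Table \ref{elliptic}, and the notation of Sections \ref{sec3} and \ref{sec4} is no longer in force. We refer to \cite{BHPV} and \cite{SS} for the general theory of elliptic surfaces.

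Put $N=9$ if $n=3$ and $N=8$ if $n=2$. We use the following rational elliptic surfaces $J\to{\bf P}^1$ with zero section $O$ (Miranda and Persson \cite{MP}). We place the fiber of type ${\rm I}_N$ at $\infty$ and number its components cyclically by ${\bf Z}/N{\bf Z}$, so that $O$ meets the component $0$.

\begin{itemize}
\item For $n=3$, the singular fibers are ${\rm I}_9,{\rm I}_1,{\rm I}_1,{\rm I}_1$. The Mordell--Weil group is generated by a section $T$ of order $3$, which meets the component $\pm3$.
\item For $n=2$, the singular fibers are ${\rm I}_8,{\rm I}_2,{\rm I}_1,{\rm I}_1$. The Mordell--Weil group is generated by a section $P$ of order $4$, which meets the component $\pm 2$ of ${\rm I}_8$ and the non-identity component of ${\rm I}_2$. The section $T$ of order $2$ meets the component $4$ of ${\rm I}_8$ and the identity component of ${\rm I}_2$.
\end{itemize}
Torsion sections are mutually disjoint, and the incidences above follow from the vanishing of their heights.

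Let $B\to{\bf P}^1$ be a cyclic covering of degree $n$ branched exactly at $\infty$ and at $k-1$ points over which $J$ has smooth fibers. It exists because there are $k$ non-zero elements of ${\bf Z}/n{\bf Z}$ with sum zero. The surface $J\times_{{\bf P}^1}B$ is smooth except for a point of type $A_{n-1}$ over each node of the fiber at $\infty$. Let $Y$ be its minimal resolution.

The fibration $Y\to B$ is relatively minimal. It has one fiber of type ${\rm I}_{nN}$ and $n$ copies of each of the other singular fibers of $J$. Hence $e(Y)=12n$, and every section has self-intersection number $-n$. We number the components $\tilde\Theta_i$ of the fiber of type ${\rm I}_{nN}$ cyclically, so that $\tilde\Theta_{ni}$ dominates the component $i$ on $J$. Sections of $J$ and their pull-backs to $Y$ are denoted by the same letters.

Let $\sigma$ be the automorphism of $Y$ induced by a generator of the Galois group of $B\to{\bf P}^1$, and let $\tau$ be the translation by $T$. They commute and have order $n$. Since $\sigma$ preserves every $\tilde\Theta_{ni}$, it preserves every $\tilde\Theta_i$. On the other hand $\tau(\tilde\Theta_i)=\tilde\Theta_{i\pm N}$.

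\begin{proposition}\label{twist}
The group $\langle\sigma\tau\rangle$ acts freely on $Y$. The quotient $X=Y/\langle\sigma\tau\rangle$ is a minimal elliptic surface of Kodaira dimension one with $p_g=q=0$ and $\rho(X)=10$. It has exactly $k$ multiple fibers, all of multiplicity $n$, and its reducible fibers are as in Table $\ref{elliptic}$.
\end{proposition}
\begin{proof}
The order $n$ of $\sigma\tau$ is prime, and a fixed point must lie over a ramification point of $B\to{\bf P}^1$. On the $k-1$ smooth fibers over such points, $\sigma\tau$ is a non-trivial translation. On the fiber of type ${\rm I}_{nN}$ it maps each component to a disjoint one. So the action is free.

The induced fibration $X\to{\bf P}^1$ has fibers of multiplicity $n$ over the branch points, and the fiber over $\infty$ is of type $n{\rm I}_N$. Over the other points it has the same fibers as $J$. Thus it is relatively minimal, $e(X)=12$ and $\chi({\mathcal O}_X)=1$. As the base is ${\bf P}^1$, we obtain $p_g=q=0$ and $\rho(X)=10$. If $F$ is a general fiber, the canonical bundle formula reads
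\begin{equation}\label{canonical}
nK_X\sim\bigl(k(n-1)-n\bigr)F.
\end{equation}
The coefficient is positive, so $X$ is minimal of Kodaira dimension one.
\end{proof}

Let $\nu:Y\to X$ be the quotient map. Put $\Theta_i=\nu(\tilde\Theta_i)$ for $i\in{\bf Z}/N{\bf Z}$, and $C=\nu(O)$. The divisor $\nu^*C$ is the disjoint union of the $n$ sections in the group generated by $T$. Therefore
\begin{equation}\label{C}
C^2=-n,\qquad C\cdot\Theta_i=\delta_{0i}.
\end{equation}

For $n=2$ we need three more curves. Let $C'=\nu(P)$, so that $\nu^*C'$ is the union of the two sections of order $4$. Let $E,E'$ be the components of the fiber of type ${\rm I}_2$ on $X$. Since $T$ meets the identity component of ${\rm I}_2$, the divisors $\nu^*E$ and $\nu^*E'$ are the inverse images of the two components of the fiber of type ${\rm I}_2$ on $J$. We let $E$ correspond to the identity component. Computing on $Y$ we find that the twelve curves $\Theta_i,C,C',E,E'$ all have self-intersection number $-2$, and that
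$$C'\cdot\Theta_i=\delta_{4i},\qquad C\cdot E=E\cdot E'=E'\cdot C'=2,\qquad C\cdot C'=C\cdot E'=C'\cdot E=0.$$
Their dual graph is shown in Figure \ref{graphI}.

\begin{figure}[htbp]
$$\xy
(0,0)*{\bullet};(16,0)*{\bullet};(32,0)*{\bullet};(48,0)*{\bullet};(64,0)*{\bullet};(80,0)*{\bullet};
(12,13)*{\bullet};(40,13)*{\bullet};(68,13)*{\bullet};
(12,-13)*{\bullet};(40,-13)*{\bullet};(68,-13)*{\bullet};
(0,0)*{};(16,0)*{}**\dir{-};
(16,0)*{};(64,0)*{}**\dir{=};
(64,0)*{};(80,0)*{}**\dir{-};
(0,0)*{};(12,13)*{}**\dir{-};
(12,13)*{};(68,13)*{}**\dir{-};
(68,13)*{};(80,0)*{}**\dir{-};
(0,0)*{};(12,-13)*{}**\dir{-};
(12,-13)*{};(68,-13)*{}**\dir{-};
(68,-13)*{};(80,0)*{}**\dir{-};
(-5,0)*{\Theta_0};(85,0)*{\Theta_4};(16,4)*{C};(32,4)*{E};(48,4)*{E'};(64,4)*{C'};
\endxy$$
\caption{The dual graph for $n=2$}
\label{graphI}
\end{figure}

Note that $C$ and $C'$ are isomorphic to $B$, whose genus grows with $k$. Note also that the pull-back to $Y$ of each of the curves defined above is $\sigma$-invariant.

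\section{The nef cones of the elliptic surfaces}\label{sec6}

\begin{lemma}\label{cone3}
Assume $n=3$. Then $C,\Theta_0,\ldots,\Theta_8$ generate $\Eff(X)$ and are the only negative curves on $X$.
\end{lemma}
\begin{proof}
The divisor $\Theta=\Theta_0+\cdots+\Theta_8$ is nef, with $\Theta\cdot C=1$ and $\Theta\cdot\Theta_i=0$. For $0\leq j\leq 8$ put
$$W_j=\sum_{i=1}^8\frac{\min(i,j)\,\bigl(9-\max(i,j)\bigr)}{9}\,\Theta_i,\qquad D_j=C+3\Theta-W_j.$$
We have $W_j\cdot C=0$ and $W_j\cdot\Theta_i=\delta_{0i}-\delta_{ij}$. Hence $D_j\cdot C=0$ and $D_j\cdot\Theta_i=\delta_{ij}$ by (\ref{C}). The coefficients of $W_j$ are at most $20/9<3$, so $D_j$ is effective. It has non-negative degree on each of its components, and is therefore nef. Now apply Lemma \ref{simplex} to $\Theta,D_0,\ldots,D_8$.
\end{proof}

\begin{lemma}\label{cone2}
Assume $n=2$. Then the twelve curves in Figure $\ref{graphI}$ generate $\Eff(X)$ and are the only negative curves on $X$.
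\end{lemma}
\begin{proof}
The components of the two reducible fibers, together with $C$, span $\Num(X)\otimes{\bf R}$. The graph is Kond\=o's graph of type I, which satisfies the condition of Theorem \ref{Vinberg} (\cite{Ko1}, \cite[Example 4.1]{Ko2}). Its maximal parabolic subdiagrams are of type
$$\tilde E_8,\qquad \tilde D_8,\qquad \tilde E_7\oplus\tilde A_1,\qquad \tilde A_7\oplus\tilde A_1.$$
Let ${\mathcal C}$ be the cone generated by the twelve curves, ${\mathcal C}^\vee$ its dual cone, and ${\mathcal P}$ the closure of the component of $\{v\ :\ v^2>0\}$ containing the ample classes. Theorem \ref{Vinberg} gives ${\mathcal C}^\vee\subset{\mathcal P}$. Since ${\mathcal P}$ is self-dual, ${\mathcal P}\subset{\mathcal C}$. Any irreducible curve other than the twelve lies in ${\mathcal C}^\vee$. Hence it is not negative, and it lies in ${\mathcal C}$.
\end{proof}

\begin{lemma}\label{semiample}
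Every nef divisor $D$ on $X$ is semiample.
\end{lemma}
\begin{proof}
If $D\cdot F=0$, then $D$ is numerically a non-negative rational multiple of $F$ by the Hodge index theorem, and we are done. Assume $D\cdot F>0$.

By Lemmas \ref{cone3} and \ref{cone2} we may replace $D$ by a rational combination of the curves listed there. Then $\nu^*D$ is $\sigma$-invariant. So it is the pull-back of a nef ${\bf Q}$-divisor $D'$ on the surface $S'=Y/\langle\sigma\rangle$, which has quotient singularities and hence is ${\bf Q}$-factorial. Let $S\to S'$ be the minimal resolution and $D_S$ the pull-back of $D'$. By Proposition \ref{Fujita} it suffices to show that $D_S$ is semiample.

There is a birational morphism $S'\to J$, which is an isomorphism outside the nodes of the fiber at $\infty$. Near such a node, choose analytic coordinates so that the fibration is $t=uv$ and the covering $B\to{\bf P}^1$ is $t=s^n$. Then $Y$ is locally the minimal resolution of the toric surface $uv=s^n$, and $\sigma$ acts as an element of the torus. Hence $S'$ and $S$ are locally toric modifications of the $(u,v)$-plane. It follows that $S$ is obtained from $J$ by successively blowing up nodes of the reduced total transform of the fiber at $\infty$.

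This fiber is a member of $|-K_J|$. The reduced total transform of a nodal anticanonical curve under the blow-up of a node is again anticanonical. So the reduced fiber $\Sigma$ of $S\to{\bf P}^1$ over $\infty$ is a member of $|-K_S|$. The nef divisor $D_S$ has positive degree on a general fiber, hence on some component of $\Sigma$. Thus $-K_S\cdot D_S>0$, and a multiple of $D_S$ is base point free by Proposition \ref{Harbourne}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main2}$]
The surface $X$ of Proposition \ref{twist} has the required invariants and fibers. By Lemmas \ref{cone3}, \ref{cone2}, \ref{semiample} and Proposition \ref{MDS}, it is a Mori dream surface with the stated number of negative curves. By (\ref{canonical}) its $n$-th plurigenus is $k(n-1)-n+1$. Plurigenera are deformation invariants, so for fixed $n$ different values of $k$ give different deformation types.
\end{proof}

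\begin{remark}
Every surface in Theorems \ref{main} and \ref{main2} has a non-trivial \'etale covering. We do not know whether a simply connected numerical Godeaux surface, or a simply connected properly elliptic surface with $p_g=0$, can be a Mori dream surface.
\end{remark}

\end{document}
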